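\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{The Marchenko method for the Chen--Lee--Liu system\\ at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the inverse scattering problem for the Chen--Lee--Liu system when the two complex potentials belong to the Besov space $\dot B^{1/2}_{1,2}$, which has the critical scaling of $L^2$. The potentials may be large, unbounded, or nonintegrable, and spectral singularities and infinitely many bound states are allowed. On every right half line, the potentials are in bianalytic correspondence with those Marchenko kernels in the same space for which the Marchenko system is uniquely solvable. Under the reductions $r=\pm q^*$ every kernel occurs. We characterize the scattering data of the potentials without spectral singularities, and we prove that the method solves the derivative nonlinear Schr\"odinger equation for all initial data in $H^1\cap L^{2,1}$. Examples show that neither the index $1/2$ nor the index $2$ can be improved.
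\end{abstract}

\section{Introduction}

We consider the Chen--Lee--Liu system \cite{CLL}, also called the DNLS II system,
\begin{equation}\label{cll}
iq_t+q_{xx}-iqq_xr=0,\qquad ir_t-r_{xx}-iqrr_x=0,
\end{equation}
for two independent complex-valued functions of $x,t\in\R$. It is gauge equivalent to the Kaup--Newell system \cite{KN} and to the Gerdjikov--Ivanov system. With $\lambda=\zeta^2$, its linear problem is
\begin{equation}\label{lin}
\Psi_x=\mathcal X\Psi,\qquad
\mathcal X=\begin{bmatrix}-i\lambda&\zeta q\\ \zeta r&i\lambda+\frac i2qr\end{bmatrix}.
\end{equation}
The system \eqref{cll} is equivalent to $\mathcal X_t=\mathcal T_x-[\mathcal X,\mathcal T]$, where
\[
\mathcal T=\begin{bmatrix}-2i\lambda^2-i\lambda qr&\zeta(2\lambda q+iq_x+\frac12q^2r)\\
\zeta(2\lambda r-ir_x+\frac12qr^2)&2i\lambda^2+i\lambda qr+\frac12(qr_x-q_xr)+\frac i4q^2r^2\end{bmatrix}.
\]

Unlu \cite{U} recovers Schwartz potentials $q,r$ by solving, for $y>x$, the Marchenko system
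\begin{equation}\label{mar}
\begin{cases}
\bar K_1(x,y)-i\,\partial_y\int_x^\infty K_1(x,z)\,\Omega(z+y)\,dz=0,\\[3pt]
K_1(x,y)+\bar\Omega(x+y)+\int_x^\infty\bar K_1(x,z)\,\bar\Omega(z+y)\,dz=0,\\[3pt]
\bar K_2(x,y)+\Omega(x+y)+\int_x^\infty K_2(x,z)\,\Omega(z+y)\,dz=0,\\[3pt]
K_2(x,y)+i\,\partial_y\int_x^\infty\bar K_2(x,z)\,\bar\Omega(z+y)\,dz=0.
\end{cases}
\end{equation}
We have moved the two derivatives outside the integrals. An overbar is only a label, and complex conjugation is written with an asterisk. In \cite{U} the kernels $\Omega,\bar\Omega$ are formed from continuous reflection coefficients and finitely many bound states. This presupposes that there are no spectral singularities, which can fail even in the Schwartz class \cite{JLPS1}. The parallel theories for the other two systems \cite{AEU1,AEU2,E} are also set in the Schwartz class.

For $r=\pm q^*$, the Riemann--Hilbert method reaches weighted Sobolev spaces. Let $L^{2,s}$ consist of the $f$ with $(1+|x|)^sf\in L^2$. Under spectral assumptions, Liu, Perry, and Sulem \cite{LPS} treat $H^2\cap L^{2,2}$, and Pelinovsky and Shimabukuro \cite{PS} treat $q\in H^2$ with $q,q'\in L^{2,1}$; see also \cite{PSS}. Jenkins, Liu, Perry, and Sulem \cite{JLPS2} remove the spectral assumptions in $H^2\cap L^{2,2}$. These works control the growing factor $\zeta$ in \eqref{lin} by differentiating the potential. For rougher potentials, the transmission coefficient has been used to prove well-posedness in $H^{1/2}$ and $L^2$ \cite{BP,HKNV}, without solving an inverse problem. In the opposite direction, Zhu, Wang, and Liu \cite{ZWL} construct $L^2$ potentials from small $\bar\partial$-data.

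Our goal is a theory in both directions under the optimal regularity assumption. Put $\Delta_hf=f(\cdot+h)-f$, and let $Y$ be the space of $f\in L^2(\R)$ for which
\begin{equation}\label{Y}
\|f\|_Y^2:=\int_0^\infty\|\Delta_hf\|_1^2\,\frac{dh}{h^2}<\infty .
\end{equation}
This is the Besov space $\dot B^{1/2}_{1,2}$. Its norm is invariant under the scaling $f(x)\mapsto k^{1/2}f(kx)$ of \eqref{cll}. It contains $H^1\cap L^{2,1}$, and hence the weighted classes mentioned above. We write $Y(J)$ for the functions in $Y$ vanishing outside an interval $J$, and $Y_+$ for the functions $f$ with $f\one_{(a,\infty)}\in Y$ for every real $a$.

We seek solutions of \eqref{mar} with
\begin{equation}\label{class}
\bar K_1(x,\cdot),\,K_2(x,\cdot)\in L^1(x,\infty),\qquad K_1(x,\cdot),\,\bar K_2(x,\cdot)\in Y(x,\infty).
\end{equation}
We call $(\Omega,\bar\Omega)\in Y_+^2$ \emph{admissible} if, for each $x$, the homogeneous version of \eqref{mar} has only the zero solution in this class. Our main result, contained in Theorems~\ref{direct}--\ref{reduced}, is that
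\[
(q,r)\longmapsto(\Omega,\bar\Omega)\quad\text{is a bijection from $Y_+^2$ onto the admissible pairs in $Y_+^2$.}
\]
No spectral assumption is made. For $r=\pm q^*$, the map $q\mapsto\bar\Omega$ is a bijection of $Y_+$ onto itself.

This is the energy-dependent counterpart of Baxter's theorem \cite{B} and of the $L^1$ theory of the AKNS system \cite{DS,vdM}. In that theory the Jost solutions are given by a series that converges absolutely in a Wiener algebra. Here the coefficient $\zeta q(x)e^{2i\lambda x}$ is unbounded in $\lambda$, and that argument is not available. Our key observation is that the primitive of this coefficient is a path of finite $2$-variation in a suitable Banach algebra, and that the divergent part of its second iterated integral is cancelled exactly by the gauge term $\frac i2\int qr$. The Jost solutions can then be built by the multiplicative sewing argument of rough path theory \cite{L,FPM}. Rough path estimates were applied to the nonlinear Fourier transform, at a fixed spectral parameter, in \cite{OSTTW}. We also borrow Zhou's use of a cut-off potential \cite{Z1} and the idea of his vanishing lemma \cite{Z2}.

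The paper is arranged as follows. Section~\ref{s2} describes $Y$ and the algebra, and Section~\ref{s3} constructs the Jost solutions. The main result is proved in Section~\ref{s4}. In Section~\ref{s5} we express the kernels through the scattering coefficients and characterize the data used in \cite{U}. Section~\ref{s6} treats the time evolution, in a subspace of $Y$ containing $H^1\cap L^{2,1}$. The examples of Section~\ref{s7} show that $Y$ is optimal in the scale $B^s_{1,p}$.

\section{The class of potentials}\label{s2}

We use $C$ for constants that may change from line to line, and we define
\begin{equation}\label{gauge}
G(x):=\exp\Big(\frac i2\int_x^\infty qr\,dy\Big),\qquad u:=Gq,\qquad v:=r/G .
\end{equation}
The first theorem collects the properties of $Y$ that we need. Such convolution and multiplier estimates are classical \cite{T}, but we need the localized form given in (b).

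\begin{theorem}\label{space}
\begin{enumerate}
\item[\rm(a)] The space $Y$ is a Banach space. For $f,g\in Y$ and $\alpha\in L^1$ we have
\[
\|(f*g)'\|_1\le\|f\|_Y\|g\|_Y,\qquad\|f\|_2\le\|f\|_Y,\qquad\|\alpha*f\|_Y\le\|\alpha\|_1\|f\|_Y .
\]
\item[\rm(b)] Let $m_f(y):=|f(y)|^2+\int_0^\infty|\Delta_hf(y)|\,\|\Delta_hf\|_1\,h^{-2}dh$. The map $f\mapsto m_f$ is continuous from $Y$ to $L^1$, with $\|m_f\|_1\le2\|f\|_Y^2$. For every interval $J$,
\begin{equation}\label{cut}
\|f\one_J\|_Y^2\le17\int_Jm_f .
\end{equation}
In particular, multiplication by $\one_J$ has norm at most $6$, and $C_c^\infty(\R)$ is dense in $Y$.
\item[\rm(c)] The map $(q,r)\mapsto(u,v)$ is an analytic bijection of $Y(J)^2$ onto itself, with analytic inverse.
\item[\rm(d)] We have $\|f\|_Y^2\le4\|f\|_1\operatorname{Var}f$ and $\|f\|_Y^2\le C\|f\|_{H^1}\|f\|_{L^{2,1}}$. Moreover, $f\in Y$ whenever $(1+x^2)^{s/2}f\in H^{1/2}$ for some $s>1/2$.
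\end{enumerate}
\end{theorem}

\begin{proof}
For a test function $\varphi$, Frullani's formula applied to $h\mapsto\Delta_h\varphi/h$ gives $\int_0^\infty\Delta_h^2\varphi\,h^{-2}dh=-(2\log2)\varphi'$, with convergence in $L^1$. Since $f*g$ is bounded, duality yields
\[
(f*g)'=-\frac1{2\log2}\int_0^\infty\Delta_hf*\Delta_hg\,\frac{dh}{h^2}.
\]
The first inequality in (a) follows from the inequalities of Young and Cauchy--Schwarz. For $g(y)=f(-y)^*$, the function $f*g$ equals $\|f\|_2^2$ at the origin and vanishes at infinity, which gives the second. The third is Young's inequality, and completeness follows from Fatou's lemma.

For $J=(a,b)$ we have
\[
\|\Delta_h(f\one_J)\|_1\le\int_J|\Delta_hf|+\int_a^{a+h}|f\one_J|+\int_{b-h}^b|f\one_J|,
\]
where a term belonging to an infinite endpoint is omitted. In $L^2(dh/h^2)$, each of the last two terms has norm at most $2\|f\one_J\|_2$ by Hardy's inequality. This proves \eqref{cut}. The assertions on $m_f$ follow from the Cauchy--Schwarz inequality. Density follows by truncating, using \eqref{cut}, and then mollifying.

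For (c), we write $Gf=f-\int G'(s)f\one_{(-\infty,s)}\,ds$. The same formula and (b) show that the Banach algebra of functions with integrable derivative acts boundedly on $Y$. In that algebra $G^{\pm1}$ depend analytically on $(q,r)$. Since $uv=qr$, the inverse map has the same form.

The first bound in (d) comes from $\|\Delta_hf\|_1\le\min(2\|f\|_1,h\operatorname{Var}f)$. For the second, let $f=\sum_{j\ge0}f_j$ be an inhomogeneous Littlewood--Paley decomposition. Then $\|\Delta_hf_j\|_1\le C\min(1,2^jh)\|f_j\|_1$. Schur's test and Carlson's inequality $\|f_j\|_1^2\le C\|f_j\|_2\|xf_j\|_2$ give
\[
\|f\|_Y^2\le C\sum_j2^j\|f_j\|_2\|xf_j\|_2\le C\|f\|_{H^1}\|f\|_{L^{2,1}} .
\]
Finally, $\|\Delta_h(g_1g_2)\|_1\le\|g_1\|_2\|\Delta_hg_2\|_2+\|g_2\|_2\|\Delta_hg_1\|_2$, so a product of two $H^{1/2}$ functions lies in $Y$.
\end{proof}

We now introduce the algebra. Unless stated otherwise, $\lambda$ is real and $\zeta$ is a fixed square root of it. Put $\mathcal Ff(\lambda)=\int f(y)e^{2i\lambda y}dy$.

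An \emph{even symbol} is a function $c+\mathcal F\alpha$ with $c\in\C$ and $\alpha\in L^1$, and its norm is $|c|+\|\alpha\|_1$. An \emph{odd symbol} is a function $\zeta\mathcal F\beta$ with $\beta\in Y$, taken to be zero at $\lambda=0$, and its norm is $\|\beta\|_Y$. The support of a symbol, and its restriction to an interval, always refer to $c\delta_0+\alpha$ or to $\beta$. We have
\[
(\zeta\mathcal F\beta_1)(\zeta\mathcal F\beta_2)=\tfrac i2\,\mathcal F\big[(\beta_1*\beta_2)'\big].
\]
By Theorem~\ref{space}(a), products of symbols therefore obey the parity rule, norms are submultiplicative, and supports add. Evaluation at a real $\lambda$ is bounded by the norm.

Let $\A$ be the Banach algebra of $2\times2$ matrices with even symbols on the diagonal and odd symbols off the diagonal, normed by the largest row sum. For $x\in\R$, let $\A_x^+$ and $\A_x^-$ consist of the matrices with zero constant term whose entries are supported, respectively, in
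\[
\begin{bmatrix}(-\infty,0]&[x,\infty)\\(-\infty,-x]&[0,\infty)\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}[0,\infty)&(-\infty,x]\\ [-x,\infty)&(-\infty,0]\end{bmatrix}.
\]
The corresponding restrictions $P_x^\pm$ are projections of norm at most $6$. For $-\infty\le a\le b\le\infty$, let $\Sc(a,b)$ be the closed set of matrices with constant term $I$ and entries supported in
\[
\begin{bmatrix}[a-b,0]&[a,b]\\ [-b,-a]&[0,b-a]\end{bmatrix}.
\]
With $\adj$ denoting the adjugate, we have $\Sc(x,\infty)=I+\A_x^+$ and $\adj\Sc(-\infty,x)=I+\A_x^-$. Adding supports entry by entry gives
\begin{equation}\label{rules}
\Sc(a,b)\,\Sc(b,c)\subset\Sc(a,c),\qquad\big(\adj\Sc(a,b)\big)(I+\A_a^-)\subset I+\A_b^- .
\end{equation}
The columns of a matrix $M$ are denoted by $M^{(1)}$ and $M^{(2)}$.

\section{The direct scattering problem}\label{s3}

Let $\sigma_3=\diag(1,-1)$. The substitution $\Psi=\diag(1/G,1)\,e^{-i\lambda x\sigma_3}n$ turns \eqref{lin} into
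\begin{equation}\label{ode}
n_x=Un,\qquad U=-\tfrac i2uv\,\sigma_3+Q,\qquad
Q=\zeta\begin{bmatrix}0&ue^{2i\lambda x}\\ve^{-2i\lambda x}&0\end{bmatrix}.
\end{equation}
For each $\lambda$ the matrix $U$ is locally integrable and has zero trace. Thus, for a fundamental matrix $n$ and a bounded interval $J=(a,b)$, the transfer matrix $S(J)=S(a,b):=n(a)n(b)^{-1}$ is well defined. It has determinant $1$ and satisfies $S(a,b)S(b,c)=S(a,c)$.

We put $\omega(J):=\int_J(m_u+m_v)$ and
\[
Z_1(J):=-\int_JQ,\qquad Z_2(J):=\frac i2\,\sigma_3\int_Juv+\iint_{a<s<s'<b}Q(s)Q(s')\,ds\,ds'.
\]
The next theorem places the transfer matrices in $\A$.

\begin{theorem}\label{transfer}
Let $u,v\in Y$. Then $S(a,b)\in\Sc(a,b)$, and $S$ extends to a continuous $\A$-valued function on $-\infty\le a\le b\le\infty$. Each $S(a,b)$ is analytic in $(u,v)\in Y^2$. There are absolute constants $\delta,C>0$ such that $\|S(J)\|\le2^{1+\omega(J)/\delta}$ and, when $\omega(J)\le\delta$,
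\begin{equation}\label{expand}
\|Z_1(J)\|\le C\omega(J)^{1/2},\quad\|Z_2(J)\|\le C\omega(J),\quad\|S(J)-I-Z_1(J)-Z_2(J)\|\le C\omega(J)^{3/2}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $J$ is bounded. The bound on $Z_1$ is \eqref{cut}. Let $F(y)=\int(u\one_J)(s+y)(v\one_J)(s)\,ds$. It is supported in $[a-b,b-a]$, and $F(0)=\int_Juv$. Theorem~\ref{space} gives $\|F'\|_1\le C\omega(J)$. The double integral in $Z_2$ is
\[
\lambda\diag\big(\mathcal F[F\one_{y<0}],\,\mathcal F[F\one_{y>0}]\big).
\]
Integration by parts produces the boundary term $-\frac i2F(0)\sigma_3$, which cancels the first term of $Z_2$. Hence
\[
Z_2(J)=\tfrac i2\diag\big(\mathcal F[F'\one_{y<0}],\,\mathcal F[F'\one_{y>0}]\big).
\]
This proves the bound on $Z_2$ and shows that $Z(J):=I+Z_1(J)+Z_2(J)$ belongs to $\Sc(J)$.

The function $Z_1$ is additive, and $Z_2(a,c)=Z_2(a,b)+Z_2(b,c)+Z_1(a,b)Z_1(b,c)$. Consequently,
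\begin{equation}\label{defect}
\|Z(a,b)Z(b,c)-Z(a,c)\|\le C_0\,\omega(a,c)^{3/2}\qquad\text{if }\omega(a,c)\le1 .
\end{equation}
Put $C_1=4C_0\sum_{k\ge1}(2/k)^{3/2}$. Choose $\delta\le1$ so that $\|Z(J)\|+C_1\delta^{3/2}\le2$ whenever $\omega(J)\le\delta$. For a partition $\Pi$ of such an interval into $k$ subintervals $J_j$, let $Z^\Pi$ be the ordered product of the $Z(J_j)$. We claim that
\begin{equation}\label{sew}
\|Z^\Pi-Z(J)\|\le C_1\omega(J)^{3/2},\qquad\|Z^\Pi\|\le2 .
\end{equation}

We use induction on $k$, for all such $J$ at once. If $k\ge2$, some two adjacent subintervals have total $\omega$-measure at most $2\omega(J)/(k-1)$. The products on their left and right have norm at most $2$ by induction. By \eqref{defect}, merging the two changes $Z^\Pi$ by at most $4C_0(2\omega(J)/(k-1))^{3/2}$. Merging repeatedly proves \eqref{sew}.

If $\Pi'$ refines $\Pi$, we refine one subinterval at a time and obtain $\|Z^{\Pi'}-Z^\Pi\|\le4C_1\sum_j\omega(J_j)^{3/2}$. This tends to zero with the mesh of $\Pi$, so $Z^\Pi$ converges in $\Sc(J)$. For fixed $\lambda$ we have $S(J_j)-Z(J_j)=O\big((\int_{J_j}|U|)^2\big)$. The limit is therefore $S(J)$, and \eqref{expand} follows.

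The identity $S(a,b')-S(a,b)=S(a,b)(S(b,b')-I)$ and its analog for the left endpoint give continuity and the limits at infinite endpoints. The bounds persist for unbounded $J$, because $Z_1$ and $Z_2$ converge by \eqref{cut}. On the open set of pairs with $\omega(J)<\delta$, the matrix $S(J)$ is obtained by pointwise limits from polynomials in $(u,v)$ bounded by $2$. It is thus analytic by Vitali's theorem. A general interval splits into at most $1+\omega(J)/\delta$ intervals of measure less than $\delta$.
\end{proof}

Conversely, a matrix close to $I$ with the correct supports and determinant is a transfer matrix.

\begin{theorem}\label{local}
There is an absolute constant $\delta_1>0$ with the following property. For any interval $J$, every $M\in\Sc(J)$ with $\det M=1$ and $\|M-I\|<\delta_1$ is the transfer matrix of a pair $(u,v)\in Y(J)^2$ with $\|u\|_Y+\|v\|_Y\le C\|M-I\|$. This pair is given by an analytic function of $(M_{12},M_{21})$.
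\end{theorem}

\begin{proof}
After a reflection in the second component, the pair $(S_{12}(J),S_{21}(J))$ is an element of $Y(J)^2$. Since $Z_2$ is diagonal, \eqref{expand} shows that it equals $-(u,v)+O(\|(u,v)\|^3)$, uniformly in $J$. By Cauchy's estimate and the contraction principle, this map has an analytic right inverse, obeying the stated bound, on a ball of absolute radius.

We obtain a transfer matrix $S$ close to $I$ with the same off-diagonal entries as $M$. Comparing determinants gives $S_{11}/M_{11}=M_{22}/S_{22}$. By the Neumann series, the left side is supported in $(-\infty,0]$ and the right side in $[0,\infty)$. Both therefore equal their constant term $1$.
\end{proof}

For $q,r\in Y_+$ we put $N(x):=S(x,\infty)$ and define the Jost solutions by
\[
\begin{bmatrix}\bar\psi&\psi\end{bmatrix}:=\diag(1/G,1)\,e^{-i\lambda x\sigma_3}N(x).
\]
This matrix solves \eqref{lin} and is asymptotic to $e^{-i\lambda x\sigma_3}$ as $x\to+\infty$, even if $q$ and $r$ are not integrable. The relation $N(x)\in I+\A_x^+$ means that
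\begin{equation}\label{rep}
N(x)=I+\int_x^\infty\begin{bmatrix}\bar K_1(x,y)\,e^{i\lambda(x-y)}&\zeta K_1(x,y)\,e^{i\lambda(x+y)}\\
\zeta\bar K_2(x,y)\,e^{-i\lambda(x+y)}&K_2(x,y)\,e^{i\lambda(y-x)}\end{bmatrix}dy,
\end{equation}
with functions in the class \eqref{class}. For Schwartz potentials these are the functions used in \cite{U}.

\section{The Marchenko method}\label{s4}

Fix $a\in\R$. For $x\ge a$, the system \eqref{mar} involves the kernels only on $(2a,\infty)$. We may therefore work with $(q,r)\in Y(a,\infty)^2$ and $(\Omega,\bar\Omega)\in Y(2a,\infty)^2$, and admissibility then refers to $x\ge a$. The uniqueness statements below make the constructions for different $a$ consistent, so they also give the results for $Y_+$.

Define
\[
\rho:=\zeta\int\Omega(s)e^{-i\lambda s}ds,\qquad\bar\rho:=\zeta\int\bar\Omega(s)e^{i\lambda s}ds,\qquad
\Gamma:=\begin{bmatrix}0&\bar\rho\\ \rho&0\end{bmatrix}\in\A .
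\]
For any matrix of the form \eqref{rep}, the four equations in \eqref{mar} are the four entries of $P_x^+[N(x)(I+\Gamma)]=0$. The derivatives in \eqref{mar} come from the factor $\zeta^2$ on the diagonal. Thus \eqref{mar} is equivalent to
\begin{equation}\label{fact}
M(x):=N(x)(I+\Gamma)\in I+\A_x^- .
\end{equation}

We shall use a Wronskian identity. Let $W,N\in\A$, $\widetilde W=W(I+\Gamma)$, and $M=N(I+\Gamma)$. Multiplying $W$ and $N$ on the right by the same matrix of determinant $1$ does not change $W\adj N$. Hence
\begin{equation}\label{wr}
W\adj N=\begin{bmatrix}\widetilde W^{(1)}&W^{(2)}\end{bmatrix}\adj\begin{bmatrix}M^{(1)}&N^{(2)}\end{bmatrix}
=\begin{bmatrix}W^{(1)}&\widetilde W^{(2)}\end{bmatrix}\adj\begin{bmatrix}N^{(1)}&M^{(2)}\end{bmatrix}.
\end{equation}
Suppose that $x\le x'$ and that, apart from constant terms, $W\in\A_x^+$, $\widetilde W\in\A_x^-$, $N\in\A_{x'}^+$, and $M\in\A_{x'}^-$. The first product in \eqref{wr} bounds the supports of the entries from below, and the second bounds them from above. The result is that
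\begin{equation}\label{wr2}
W\adj N\ \text{ has the supports prescribed for }\Sc(x,x').
\end{equation}

We first construct the kernels, without reference to reflection coefficients or bound states.

\begin{theorem}\label{direct}
For each $(q,r)\in Y(a,\infty)^2$ there is exactly one pair $(\Omega,\bar\Omega)\in Y(2a,\infty)^2$ such that the functions in \eqref{rep} satisfy \eqref{mar} for all $x\ge a$. This pair is admissible and depends analytically on $(q,r)$. The potentials are determined by this pair, and also by the single matrix $N(a)$.
\end{theorem}

\begin{proof}
Since $N(x)=(\adj S(a,x))N(a)$, the second rule in \eqref{rules} shows that \eqref{fact} at $x=a$ implies \eqref{fact} for all $x\ge a$. The first column of \eqref{fact} involves only $\rho$, and the second only $\bar\rho$. We prove existence and uniqueness for the second column; the first is symmetric. From $\det N=1$ we get
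\begin{equation}\label{det}
N_{11}M_{22}=1+N_{21}M_{12}.
\end{equation}

Choose $b>a$ with $\|N(b)-I\|<1$. Both $N_{11}(b)$ and its reciprocal are supported in $(-\infty,0]$. Hence $M_{12}(b)=N_{12}(b)+\bar\rho N_{11}(b)$ is supported in $(-\infty,b]$ if and only if $\bar\rho$ agrees with $-N_{12}(b)/N_{11}(b)$ on $(b,\infty)$. Let $\bar\rho_b$ be the restriction of that symbol to $(b,\infty)$. By \eqref{det}, the entries of the column $N^{(2)}(b)+\bar\rho_bN^{(1)}(b)$ are supported in $(-\infty,b]$ and $(-\infty,0]$.

Now write $\bar\rho=\bar\rho_b+\gamma$, where $\gamma$ is an odd symbol supported in $[a,b]$. Then
\[
M^{(2)}(a)=S(a,b)\big(N^{(2)}(b)+\bar\rho_bN^{(1)}(b)\big)+\gamma N^{(1)}(a).
\]
Thus $M_{12}(a)$ is supported in $(-\infty,b]$ and $M_{22}(a)$ in $(-\infty,b-a]$. Write $N_{11}(a)=1+\mathcal F\alpha$. The vanishing of $M_{12}(a)$ on $(a,b)$ is a linear equation for $\gamma$ in $Y(a,b)$. Its operator is $1+\mathcal V$, where $\mathcal V$ is convolution with $\alpha$ followed by restriction to $(a,b)$. As $\alpha$ is supported in $(-\infty,0]$, for every $k>0$ we have
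\[
\|\mathcal V^j\|\le6\|\alpha^{*j}\|_{L^1(a-b,0)}\le6e^{k(b-a)}\|e^{ky}\alpha\|_1^j .
\]
Hence $\mathcal V$ has spectral radius zero, and $\gamma$ exists and is unique.

With this choice, \eqref{det} shows that $N_{11}(a)M_{22}(a)$ vanishes on $(0,b-a)$. The same Volterra argument in $L^1(0,b-a)$ shows that $M_{22}(a)$ vanishes there. This proves \eqref{fact}. The point $b$ can be kept fixed for nearby potentials, so the construction is analytic.

A solution of the homogeneous system is a matrix $W\in\A_x^+$ with $W(I+\Gamma)\in\A_x^-$. By \eqref{wr2} with $x'=x$, each entry of $W\adj N(x)$ is supported at one point. It has no constant term, so it vanishes, and $W=0$. Thus the kernels are admissible. They determine $N(x)$ for every $x\ge a$, hence $U=N_xN^{-1}$, and hence the potentials. Finally, two potential pairs with the same $N(a)$ have the same kernels, by the first sentence of the proof.
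\end{proof}

The next theorem shows that admissibility is the only restriction on the kernels.

\begin{theorem}\label{inverse}
The admissible pairs form an open subset of $Y(2a,\infty)^2$. The map of Theorem~\ref{direct} is a bijection from $Y(a,\infty)^2$ onto this set, and its inverse is analytic.
\end{theorem}

\begin{proof}
Define an operator on $\A$ by $\mathcal L_xW=P_x^+[(P_x^+W)\Gamma]$, and put $\mathcal L_\infty=0$. We claim that $\mathcal L_x$ is compact and norm continuous in $x\in[a,\infty]$. Since $\|\mathcal L_x\|\le36\|\Gamma\|$, it suffices to check this for $\Omega,\bar\Omega\in C_c^\infty(\R)$.

In that case $\mathcal L_x=0$ for large $x$. Each entry of $\mathcal L_xW$ comes from a smooth function, with each derivative bounded by a multiple of $\|W\|$, restricted to a bounded interval independent of $W$. Compactness follows from the Arzel\`a--Ascoli theorem and Theorem~\ref{space}(d). Continuity follows from the bounds
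\[
\|h\one_{(x,x')}\|_Y\le C|x-x'|^{1/2}\|h\|_{C^1},\qquad\|\beta\one_{(x,x')}\|_1\le|x-x'|^{1/2}\|\beta\|_Y,
\]
valid for $|x-x'|\le1$. This proves the claim.

By the Fredholm alternative, admissibility means that $1+\mathcal L_x$ is invertible for all $x\in[a,\infty]$. This is an open condition. When it holds, we put
\[
N(x):=I-(1+\mathcal L_x)^{-1}P_x^+\Gamma .
\]
This matrix solves \eqref{fact}. By \eqref{cut}, it is continuous on $[a,\infty]$ with $N(\infty)=I$. By \eqref{wr2}, $N(x)\adj N(x')\in\Sc(x,x')$ for $x\le x'$, and the case $x'=x$ gives $\det N(x)=1$.

Choose $a=x_0<x_1<\dots<x_k=\infty$ so that each $N(x_{j-1})N(x_j)^{-1}$ is within $\delta_1$ of $I$. By Theorem~\ref{local}, each of these is the transfer matrix of a pair in $Y(x_{j-1},x_j)^2$. The sum $(u,v)$ of those pairs lies in $Y(a,\infty)^2$ and has $S(a,\infty)=N(a)$. Its Jost matrix thus satisfies \eqref{fact} at $a$, and hence at every $x\ge a$. So the given kernels are those of $(u,v)$.

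The same partition works for nearby kernels, and $(u,v)$ therefore depends analytically on them. Theorem~\ref{space}(c) takes us back to $(q,r)$.
\end{proof}

A function in $Y$ need not have one-sided limits. We therefore set
\[
K_1(x,x):=\lim_{h\downarrow0}\frac1h\int_x^{x+h}K_1(x,y)\,dy,
\]
and we define $\bar K_2(x,x)$ in the same way. In the following recovery formulas the gauge factor is found by the familiar device of evaluating at $\lambda=0$.

\begin{theorem}\label{recover}
For an admissible pair these limits exist for almost every $x$, and
\begin{equation}\label{rec}
q(x)=-2K_1(x,x)\Big(1+\int_x^\infty K_2(x,y)\,dy\Big),\qquad
r(x)=-2\bar K_2(x,x)\Big(1+\int_x^\infty\bar K_1(x,y)\,dy\Big).
\end{equation}
\end{theorem}

\begin{proof}
At $\lambda=0$, equation \eqref{ode} gives $N=\diag(G,1/G)$. The two parentheses are therefore $1/G$ and $G$. We prove that $u(x)=-2K_1(x,x)$; the proof for $v$ is the same.

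Let $x$ be a Lebesgue point of $u$ and of $m_u+m_v$, and let $J=(x,x+h)$. Then $\omega(J)=O(h)$. We have $N_{12}(x)=\zeta\mathcal F\beta$ with $\beta(s)=2K_1(x,2s-x)$. Since $N_{12}(x+h)$ vanishes on $J$, the symbol $N_{12}(x)$ agrees on $J$ with
\[
S_{12}(J)+(S_{11}(J)-1)N_{12}(x+h)+S_{12}(J)(N_{22}(x+h)-1).
\]
By \eqref{expand}, the first term is $-\zeta\mathcal F[u\one_J]+O(h^{3/2})$ and the second is $O(h)$. In the third term, only the restriction of $N_{22}(x+h)-1$ to $(0,h)$ contributes on $J$. Its norm tends to zero by the continuity of $N$, so that contribution is $o(h^{1/2})$. Thus $\|\beta+u\|_{L^2(J)}=o(h^{1/2})$, and the mean of $\beta$ over $J$ tends to $-u(x)$.
\end{proof}

Under the physical reductions, admissibility is automatic.

\begin{theorem}\label{reduced}
Let $\epsilon=\pm1$. Then $r=\epsilon q^*$ if and only if $\Omega=\epsilon\bar\Omega^*$, and every pair of kernels with this symmetry is admissible. Consequently, under this reduction $q\mapsto\bar\Omega$ is a real-analytic diffeomorphism of $Y(a,\infty)$ onto $Y(2a,\infty)$.
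\end{theorem}

\begin{proof}
Let $\dagger$ be complex conjugation on even symbols, and put $(\zeta\mathcal F\beta)^\dagger=\zeta(\mathcal F\beta)^*$. This operation is multiplicative and reflects supports. The map
\[
M\mapsto\begin{bmatrix}M_{22}^\dagger&\epsilon M_{21}^\dagger\\ \epsilon M_{12}^\dagger&M_{11}^\dagger\end{bmatrix}
\]
is multiplicative and preserves $\A_x^\pm$. In \eqref{ode} it replaces $(u,v)$ by $(\epsilon v^*,\epsilon u^*)$, and in $\Gamma$ it replaces $(\Omega,\bar\Omega)$ by $(\epsilon\bar\Omega^*,\epsilon\Omega^*)$. By Theorem~\ref{direct}, $\Omega=\epsilon\bar\Omega^*$ is equivalent to $v=\epsilon u^*$. The latter is equivalent to $r=\epsilon q^*$, because each of these two relations implies $|G|=1$.

Suppose now that $\rho=\epsilon\bar\rho^\dagger$, that $W\in\A_x^+$, and that $W(I+\Gamma)\in\A_x^-$. For a row $(w_1,w_2)$ of $W$, consider
\[
F:=(w_1+\rho w_2)w_1^\dagger-\epsilon w_2(w_2+\bar\rho w_1)^\dagger=w_1w_1^\dagger-\epsilon w_2w_2^\dagger .
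\]
The first expression shows that $F$ is supported in $[0,\infty)$ and has no constant term. The second shows that $F^\dagger=F$. Hence $F=0$.

The row consists of symbols $\mathcal F\alpha$ and $\zeta\mathcal F\beta$, and we have found that $|\mathcal F\alpha|^2=\epsilon\lambda|\mathcal F\beta|^2$. Both transforms thus vanish for $\epsilon\lambda<0$. As $\alpha$ and $\beta$ are supported in half lines, the uniqueness theorem for Hardy spaces gives $\alpha=\beta=0$.
\end{proof}

\section{The scattering coefficients and the bound states}\label{s5}

In this section $q,r\in Y$ and $S:=S(-\infty,\infty)$. We put
\[
d:=S_{22},\qquad\bar d:=S_{11},\qquad R:=-S_{21}/d,\qquad\bar R:=-S_{12}/\bar d .
\]
In the notation of \cite{U}, we have $d=1/T_{\rm l}$ and $\bar d=1/\bar T_{\rm r}$, and $R,\bar R$ are the right reflection coefficients. The functions $d$ and $\bar d$ extend analytically to the half planes $\C^+$ and $\C^-$, respectively, and tend to $1$ at infinity. Their nonreal zeros give the bound states, and their real zeros are the spectral singularities.

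The matrix $\Phi(x):=N(x)S^{-1}=\adj S(-\infty,x)$ lies in $I+\A_x^-$, and
\begin{equation}\label{phi}
\Phi^{(1)}=d\,(N^{(1)}+RN^{(2)}),\qquad\Phi^{(2)}=\bar d\,(N^{(2)}+\bar RN^{(1)}).
\end{equation}
Following the idea of \cite{Z1}, we choose $x_0$ with $\|N(x_0)-I\|<1$ and write
\[
R=R_0+\frac{\zeta\kappa}d,\qquad R_0:=-\frac{N_{21}(x_0)}{N_{22}(x_0)},\qquad\zeta\kappa:=\frac{\Phi_{21}(x_0)}{N_{22}(x_0)} .
\]
Here $R_0$ is an odd symbol, and $e^{2i\lambda x_0}\kappa$ belongs to the Hardy space $H^2(\C^+)$. The next theorem identifies the kernels of Theorem~\ref{direct}. Its integrals are $L^2$ Fourier transforms.

\begin{theorem}\label{data}
\begin{enumerate}
\item[\rm(a)] If $c>0$ and $d$ has no zeros in $\operatorname{Im}\lambda\ge c$, then
\begin{equation}\label{general}
\Omega(y)=\frac1{2\pi}\int_\R\frac{R_0}\zeta\,e^{i\lambda y}d\lambda+\frac1{2\pi}\int_{\R+ic}\frac\kappa d\,e^{i\lambda y}d\lambda .
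\end{equation}
The symmetric formula, with a contour in $\C^-$, holds for $\bar\Omega$.
\item[\rm(b)] If there are no spectral singularities, then $d$ and $\bar d$ have finitely many zeros $\lambda_j$ and $\bar\lambda_j$, of multiplicities $m_j$ and $\bar m_j$, and
\begin{equation}\label{generic}
\Omega(y)=\hat R(y)+\sum_jp_j(y)e^{i\lambda_jy},\qquad\bar\Omega(y)=\hat{\bar R}(y)+\sum_j\bar p_j(y)e^{-i\bar\lambda_jy}.
\end{equation}
Here $p_j,\bar p_j$ are polynomials of exact degrees $m_j-1,\bar m_j-1$, and the functions $\hat R,\hat{\bar R}\in Y$ are defined by
\begin{equation}\label{Rhat}
R=\zeta\int\hat R(s)e^{-i\lambda s}ds,\qquad\bar R=\zeta\int\hat{\bar R}(s)e^{i\lambda s}ds .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\|S-I\|<1$. Then $1/d$ is an even symbol supported in $[0,\infty)$. By \eqref{phi}, the first column of \eqref{fact} holds for every $x$ with $\rho=R$. The uniqueness proved for each column in Theorem~\ref{direct} gives $\Omega=\hat R$, and \eqref{general} follows by moving the contour.

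In general, multiply $(u,v)$ on $(-\infty,x_0)$ by a complex number $z$. The previous case applies for small $z$. By compactness, $d\to1$ as $\operatorname{Im}\lambda\to\infty$ uniformly for $|z|\le2$. For large $c$, both sides of \eqref{general} are thus analytic in $|z|<2$ with values in $L^2_{\rm loc}$, and they agree at $z=1$. Cauchy's theorem allows us to lower $c$. This proves (a).

In (b), the zeros cannot accumulate on $\R$ or at infinity, and $R$ is an odd symbol by Wiener's lemma. Moving the contour in \eqref{general} to $\R$ gives \eqref{generic} with
\[
p_j(y)e^{i\lambda_jy}=-i\operatorname*{Res}_{\lambda=\lambda_j}\big(\kappa e^{i\lambda y}/d\big).
\]
It remains to show that $\kappa(\lambda_j)\ne0$. Since $\det[\Phi^{(1)}\ N^{(2)}]=d$, we have $\Phi^{(1)}(x_0)=\zeta\kappa N^{(2)}(x_0)$ at $\lambda_j$. This vector is nonzero, because $\Phi^{(1)}(x)=S(x,x_0)\Phi^{(1)}(x_0)$ continues to $\C^+$ and $\Phi_{11}(x)\to1$ there as $x\to-\infty$.
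\end{proof}

The sums in \eqref{generic} are the terms $Ce^{iAy}B$ and $\bar Ce^{-i\bar Ay}\bar B$ of \cite{U}, written without matrix triplets. Thus Theorems~\ref{direct}, \ref{recover}, and \ref{data} contain the inversion result of that paper. We next determine which data of this form occur. Put $\mathcal N=\sum m_j$ and $\bar{\mathcal N}=\sum\bar m_j$.

\begin{theorem}\label{char}
Define $(\Omega,\bar\Omega)$ and $R,\bar R$ by \eqref{generic} and \eqref{Rhat}, starting from arbitrary $\hat R,\hat{\bar R}\in Y$, finitely many distinct $\lambda_j\in\C^+$ and $\bar\lambda_j\in\C^-$, and nonzero polynomials of degrees $m_j-1$ and $\bar m_j-1$. These are the data of a pair $(q,r)\in Y^2$ without spectral singularities if and only if
\begin{enumerate}
\item[\rm(a)] the pair $(\Omega,\bar\Omega)$ is admissible, and
\item[\rm(b)] the function $1-R\bar R$ has no real zeros, and its winding number along $\R$ is $\bar{\mathcal N}-\mathcal N$.
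\end{enumerate}
When $\Omega=\pm\bar\Omega^*$, the two conditions reduce to $1-R\bar R>0$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{direct}, the identity $1-R\bar R=1/(d\bar d)$, and the argument principle. Conversely, (a) and Theorem~\ref{inverse} give potentials in $Y_+$. We have to control them as $x\to-\infty$.

Let $\Theta=\prod_j\big((\lambda-\lambda_j)/(\lambda-\lambda_j^*)\big)^{m_j}$, and define $\bar\Theta$ likewise from $\bar\lambda_j,\bar m_j$. By (b) and the Wiener--L\'evy theorem, $(1-R\bar R)\Theta\bar\Theta=e^{\mathcal Fh}$ with $h\in L^1$. We now \emph{define}
\[
d=\Theta e^{-\mathcal F[h\one_{y>0}]},\qquad\bar d=\bar\Theta e^{-\mathcal F[h\one_{y<0}]},\qquad
S=\begin{bmatrix}\bar d&-\bar R\bar d\\-Rd&d\end{bmatrix},\qquad\Phi=NS^{-1}.
\]
Then $\det S=1$, and \eqref{phi} holds.

Let $\pi_x=\zeta\int_{2x}^\infty\sum_jp_j(s)e^{i(\lambda_j-\lambda)s}ds$. The function $e^{2i\lambda x}\pi_x/\zeta$ is rational, vanishes at infinity, and has poles of exact order $m_j$ at the $\lambda_j$. Hence $d\pi_x$ is supported in $[-x,\infty)$ and does not vanish at $\lambda_j$. By \eqref{fact}, the column $\chi:=N^{(1)}+(R+\pi_x)N^{(2)}$ has the supports of a first column in $I+\A_x^-$. So does
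\begin{equation}\label{chi}
\Phi^{(1)}=d\chi-d\pi_xN^{(2)} .
\end{equation}
The second column is treated in the same way, and thus $\Phi(x)\in I+\A_x^-$.

Next we derive a Marchenko equation for $\Phi$. By \eqref{chi}, the column $N^{(2)}/d+\Phi^{(1)}/(d^2\pi_x)$ is regular at each $\lambda_j$. Since $(\pi_x-\pi_0)/\zeta$ is entire, the principal part of $1/(\zeta d^2\pi_x)$ at $\lambda_j$ does not depend on $x$. We may therefore choose polynomials $\tilde p_j$, independent of $x$, such that
\[
\theta_x:=\zeta\int_{-\infty}^{2x}\sum_j\tilde p_j(s)e^{i(\lambda-\lambda_j)s}ds
\]
continues meromorphically with $\theta_x-1/(d^2\pi_x)$ regular at every $\lambda_j$. With the odd symbol $L=S_{12}/d$, the column
\[
\Phi^{(2)}+(L+\theta_x)\Phi^{(1)}=N^{(2)}/d+\theta_x\Phi^{(1)}
\]
then has no poles in $\C^+$. The symbols $\Theta/d$ and $\Theta\theta_x$ are supported in $[0,\infty)$ and $[x,\infty)$. Hence $\Theta$ times this column has the supports of a second column in $I+\A_x^+$. Division by a finite Blaschke product preserves the Hardy classes when it creates no poles, so the column itself has those supports.

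Together with the symmetric argument in $\C^-$, this gives an off-diagonal matrix $\Lambda_x\in\A$, with upper entry $L+\theta_x$, such that $\Phi(x)(I+\Lambda_x)\in I+\A_x^+$. Applying $P_x^-$, and noting that $(\Phi-I)P_x^+\Lambda_x\in\A_x^+$, we find
\[
\|\Phi(x)-I\|\le\|P_x^-\Lambda_x\|\,\big(1+6\|\Phi(x)-I\|\big).
\]
By \eqref{cut}, $\|P_x^-\Lambda_x\|\to0$ as $x\to-\infty$. Hence $\Phi(x)\to I$.

We can now fix $b$ so that $S(x,b)=\Phi(x)\Phi(b)^{-1}$ is within $\delta_1$ of $I$ for every $x<b$. Theorem~\ref{local} gives a pair in $Y(x,b)^2$ of norm at most $C\delta_1$ with this transfer matrix. Substituting it for $(u,v)\one_{(x,b)}$ does not change $N(x)$, so the two pairs coincide by Theorem~\ref{direct}. Fatou's lemma shows that $u,v\in Y$, and hence $q,r\in Y$. Since $N(-\infty)=S$, these potentials have the prescribed data and no spectral singularities.

In the reduced case, (a) holds by Theorem~\ref{reduced}. Moreover $\mathcal N=\bar{\mathcal N}$, and $1-R\bar R$ is real and tends to $1$ at infinity.
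\end{proof}

\section{Solutions to the Chen--Lee--Liu system}\label{s6}

For the time evolution we use the space $\mathcal E:=Y\cap L^1\cap H^1$, in which the nonlinear terms of \eqref{cll} are defined. It contains $H^1\cap L^{2,1}$. For $\operatorname{Re}z>0$ let $H_z(y)=(4\pi z)^{-1/2}e^{-y^2/(4z)}$. The next theorem represents any solution with values in $\mathcal E$ for as long as it exists. It makes no existence claim for the unreduced system.

\begin{theorem}\label{time}
Let $(q,r)\in C(J;\mathcal E^2)$ satisfy \eqref{cll} in the sense of distributions on a time interval $J\ni0$. Then its kernels satisfy $\Omega_t+4i\Omega_{yy}=0$ and $\bar\Omega_t-4i\bar\Omega_{yy}=0$. With limits in $L^2_{\rm loc}$, we have
\begin{equation}\label{evol}
\Omega(\cdot,t)=\lim_{\eta\downarrow0}H_{\eta-4it}*\Omega(\cdot,0),\qquad
\bar\Omega(\cdot,t)=\lim_{\eta\downarrow0}H_{\eta+4it}*\bar\Omega(\cdot,0).
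\end{equation}
Thus the solution is unique in this class, and it is obtained from its initial value by \eqref{evol}, \eqref{mar}, and \eqref{rec}.
\end{theorem}

\begin{proof}
We may assume that $J$ is compact, and we treat $\Omega$. Write $w=(q,r)$, so that \eqref{cll} reads $w_t=V(w):=(iq_{xx},-ir_{xx})+qr\,w_x$. Let $D\Omega(w)$ be the derivative of the analytic map $w\mapsto\Omega$. A dot denotes the derivative in a given direction.

\emph{Step 1.} If $w$ and all its derivatives are integrable, then
\begin{equation}\label{inter}
D\Omega(w)[V(w)]=-4i\,\partial_y^2\Omega(w).
\end{equation}
When $w$ is replaced by $zw$, both sides are entire in $z$ as distributions. We may thus assume that $\|S-I\|<1$, so that $\Omega=\hat R$ near $w$. In the direction $V(w)$ we have $\dot{\mathcal X}=\mathcal T_x-[\mathcal X,\mathcal T]$. For $\Psi=[\bar\psi\ \psi]$, it follows that $\dot\Psi-\mathcal T\Psi$ solves \eqref{lin}. Since $\mathcal T\to-2i\lambda^2\sigma_3$ at both ends, the limit $x\to+\infty$ gives $\dot\Psi=\mathcal T\Psi+2i\lambda^2\Psi\sigma_3$. The limit $x\to-\infty$ then gives $\dot R=4i\lambda^2R$, which is \eqref{inter}.

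\emph{Step 2.} Let $w$ range over a compact subset of $\mathcal E^2$, and let $\varphi\in C_c^\infty(\R)$. We claim that, for $e\in(Y\cap L^1)^2$,
\begin{equation}\label{weak}
|\langle D\Omega(w)[e],\varphi\rangle|\le C\nu,\qquad\nu:=\|e\|_1+\|e\|_2 .
\end{equation}
By \eqref{gauge}, the derivatives of $u$, $v$, and $uv$ in the direction $e$ are $O(\nu)$ in $L^1$. Duhamel's formula
\[
\dot S(a,b)=-\int_a^bS(a,x)\dot U(x)S(x,b)\,dx
\]
and Theorem~\ref{transfer} give $|\dot S(a,b)|\le C\nu(1+|\zeta|)$ for real $\lambda$.

By compactness, we can choose $x_0$ and $c$ so that $\|N(x_0)-I\|\le\frac12$, and $|d-1|\le\frac12$ for $\operatorname{Im}\lambda\ge c$, for all the $w$ considered. Then $|\dot R_0/\zeta|\le C\nu(1+|\lambda|^{-1/2})$ on $\R$. After division by $\lambda+i$, the three functions $\dot d$, $\dot N_{22}(x_0)$, and $\zeta e^{2i\lambda x_0}\dot\Phi_{21}(x_0)$ belong to $H^2(\C^+)$ and have boundary values bounded by $C\nu$. They obey the same bound in $\C^+$. Hence the derivative of $\kappa/d$ is at most $C\nu(1+|\lambda|)$ on $\R+ic$. The Fourier transform of $\varphi$ decays rapidly on both contours in \eqref{general}, and \eqref{weak} follows.

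\emph{Step 3.} Let $w^\eta=w*\phi_\eta$, where $\phi_\eta$ is a standard mollifier in $x$, and let $w^0=w$. The functions $w^\eta(t)$, for $t\in J$ and $0\le\eta\le1$, form a compact subset of $\mathcal E^2$. For $\eta>0$, all $x$-derivatives of $w^\eta$ are integrable. Also $w^\eta$ is continuously differentiable in $t$ with values in $(Y\cap L^1)^2$, because $qr\,w_x$ is continuous with values in $(L^1\cap L^2)^2$. The error
\[
e^\eta:=w_t^\eta-V(w^\eta)=(qr\,w_x)*\phi_\eta-q^\eta r^\eta w_x^\eta
\]
tends to zero in $L^1\cap L^2$, uniformly in $t$. By \eqref{inter},
\[
(\partial_t+4i\partial_y^2)\,\Omega(w^\eta)=D\Omega(w^\eta)[e^\eta].
\]
The right side tends to zero in distributions by \eqref{weak}, and $\Omega(w^\eta)\to\Omega(w)$ by Theorem~\ref{direct}. This proves the linear equation.

\emph{Step 4.} Formula \eqref{general} gives $\|\Omega(\cdot,t)\|_{L^2(k,k+1)}\le Ce^{c|k|}$, uniformly in $t\in J$ and $k\in\mathbb Z$. The linear equation may therefore be tested against Gaussians. It follows that $H_{\eta-4i(t-s)}*\Omega(\cdot,s)$ is independent of $s$. Comparing $s=0$ with $s=t$ and letting $\eta\downarrow0$, we obtain \eqref{evol}.
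\end{proof}

For the reduced equation we combine this with a known existence theorem.

\begin{theorem}\label{dnls}
Let $\epsilon=\pm1$ and $q_0\in H^1\cap L^{2,1}$. The solution of $iq_t+q_{xx}-i\epsilon|q|^2q_x=0$ with $q(\cdot,0)=q_0$ is given for all $t\in\R$ by \eqref{evol}, \eqref{mar}, and \eqref{rec}.
\end{theorem}

\begin{proof}
The reduced Kaup--Newell equation has a solution in $C(\R;H^1)$ for every initial value in $H^1$ \cite{BP}. The standard gauge transformation (see \cite{H}) carries this result over to our equation. The solution satisfies
\[
\partial_t|q|^2=\partial_x\big(-2\operatorname{Im}(q^*q_x)+\tfrac\epsilon2|q|^4\big).
\]
We test this against $x^2/(1+\eta x^2)$ and let $\eta\downarrow0$, obtaining
\[
\|xq(t)\|_2\le\|xq_0\|_2+C\Big|\int_0^t\big(\|q_x\|_2+\|q\|_6^3\big)\,ds\Big| .
\]
Thus $q$ is locally bounded in $L^{2,1}$. By Theorem~\ref{space}(d) and Carlson's inequality, continuity in $H^1$ then implies continuity in $\mathcal E$. Theorem~\ref{time} applies.
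\end{proof}

\section{Explicit examples}\label{s7}

The first example exhibits singular and long-range potentials covered by our results. It also shows that the summability index $2$ cannot be increased.

\begin{example}
For $f=x^{-\gamma}\one_{(0,1)}$ with $0<\gamma<1/2$, we have $\|\Delta_hf\|_1\le C\min(h^{1-\gamma},1)$. For $f=(1+|x|)^{-\gamma}$ with $1/2<\gamma<1$, we have $\|\Delta_hf\|_1\le C\min(h,h^{1-\gamma})$. Both functions lie in $Y$, and in both cases $\gamma=1/2$ is already the threshold for membership in $L^2$.

Now let $f=(x|\log x|)^{-1/2}\one_{(0,1/e)}$. For small $h$ we have $\|\Delta_hf\|_1\le Ch^{1/2}|\log h|^{-1/2}$. Hence $f\in B^{1/2}_{1,p}$ for every $p>2$. For $q=r=f$, however, the coefficient $qr$ in \eqref{lin} is not locally integrable, and the gauge factor \eqref{gauge} is undefined for $x\le0$.
\end{example}

The second example shows that the index $1/2$ cannot be lowered, even for bounded potentials of compact support.

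\begin{example}
Let $J_k=(2^{-k},2^{1-k})$ for $k\ge1$. For a rapidly increasing sequence $\xi_k\ge2^k$, put
\[
u=\sum_{k\ge1}\varepsilon_ke^{-2i\xi_kx}\one_{J_k},\qquad v=u^*,\qquad\varepsilon_k=\xi_k^{-1/2}(\log\xi_k)^2 .
\]
For $0<s<1/2$, the $k$th term has norm $O(\varepsilon_k\xi_k^s)$ in $B^s_{1,1}$ and in $H^s$. Thus $u$ belongs to these spaces for every $s<1/2$. The same is true of $q=u/G$ and $r=q^*$, because $G$ is Lipschitz and $|G|=1$.

At $\lambda=\xi_k$ the matrix $U$ is constant on $J_k$, with eigenvalues $\pm\big((\log\xi_k)^4-\varepsilon_k^4/4\big)^{1/2}$. Hence
\[
|S(J_k)|\ge\exp\big(2^{-k-1}(\log\xi_k)^2\big)\qquad\text{at }\lambda=\xi_k .
\]
To the right of $J_k$ the potentials lie in $Y$. By Theorem~\ref{transfer}, the transfer matrix of that part and its inverse are bounded in terms of $\xi_1,\dots,\xi_{k-1}$ only. To the left of $J_k$, the transfer matrix and its inverse are bounded by $2$ at $\lambda=\xi_k$, provided that $\xi_{k+1},\xi_{k+2},\dots$ are large enough.

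Choosing the $\xi_k$ successively, we obtain $|N(0)|\ge\xi_k^k$ at $\lambda=\xi_k$ for every $k$. The Jost matrix is then not polynomially bounded on the real axis. The representation \eqref{rep}, on which the Marchenko system rests, is therefore impossible, even if its four functions are replaced by finite sums of derivatives of integrable functions.
\end{example}

\end{document}
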